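\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\BUC}{\operatorname{BUC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\TC}{\mathcal T^1(\mathcal H)}
\newcommand{\LH}{\mathcal L(\mathcal H)}
\newcommand{\KH}{\mathcal K(\mathcal H)}
\newcommand{\CH}{\mathcal C_1(\mathcal H)}
\newcommand{\fL}{\mathfrak L}

\title{A short proof of the Tauberian theorems\\ for limit functions and limit operators}
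\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fulsche, Luef and Werner extended Wiener's Tauberian theorem to a family of eight theorems on \emph{limit functions} and \emph{limit operators}. We give one short proof of all eight in their full generality, assuming neither Wiener's approximation theorem nor the correspondence theorem of quantum harmonic analysis. We also give a short joint proof of their characterizations of \emph{slowly oscillating} functions and operators, and show that every non-compact phase space carries slowly oscillating operators which are not uniformly continuous.
\end{abstract}

\section{Introduction}

Werner's \emph{quantum harmonic analysis} \cite{W} extends the convolution of functions on a phase space to operators, and many theorems of harmonic analysis have counterparts in this setting. One of them is Wiener's Tauberian theorem \cite{Wiener}: if $f\in L^\infty(\mathbb R)$ satisfies
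\[
g\ast f\in C_0(\mathbb R)
\]
for one $g\in L^1(\mathbb R)$ whose Fourier transform has no zeros, then it does so for all $g\in L^1(\mathbb R)$. The version for operators is due to Luef and Skrettingland \cite{LS}, and Wendt \cite{Wendt} has recently placed both versions in a common framework.

Fulsche, Luef and Werner \cite{FLW} determined what happens when $C_0$ is replaced by a shift-invariant $C^\ast$-algebra $\cA$ of uniformly continuous functions, or by a shift-invariant ideal $\cI$ of $\cA$. The convolutions of $f$ with a regular set lie in $\cA$ precisely when the shifts of $f$ have limits at the boundary of a compactification attached to $\cA$. They lie in $\cI$ precisely when these limits vanish on a set attached to $\cI$. Both $f$ and the regular set may be replaced by operators, which gives eight theorems. These are the main results of \cite{FLW}, and Theorem \ref{thm:main} below contains all of them.

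The only earlier proof that we know is the original one. It compares limit functions along the fibres of a quotient map between two compactifications, and uses two extension lemmas of Bourbaki type, a pointwise description of limit functions obtained from the Arzel\`a--Ascoli theorem, and Tietze's theorem. Further arguments, based on Wiener's approximation theorem for operators and the correspondence theorem, then handle the cases involving operators.

Our proof \emph{changes the regular set before taking any limit}. The condition on the convolutions is the same for all regular sets, whether they consist of functions or of operators (Lemma \ref{lem:change}). We may therefore use the whole predual of the space in which the given function or operator lies. For this choice the convolutions are just the reflected matrix coefficients of its orbit, so the condition says that the orbit extends weak$^\ast$ continuously to the compactification (Lemma \ref{lem:coeff}). One passage to subnets then takes care of finer topologies. The same lines prove all eight statements. Of the tools listed above, only a scalar extension argument and the classical approximation theorem remain, and we prove both where they occur.

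The ingredients have well-known precedents. Lemma \ref{lem:change} is the classical proof of Wiener's theorem by ideals (cf.\ \cite[Chapter 7]{Rudin}), carried out in Werner's algebra $L^1\oplus\mathcal T^1$. The passage from an operator $A$ to the function $A\ast A$ comes from \cite{W}, and the ideals of this algebra are studied in \cite{BBF}. Limits are constructed from matrix coefficients already in \cite{FLW}, for the algebra of all bounded uniformly continuous functions. For constant limits, the weak$^\ast$ reading of Wiener's theorem is familiar, see e.g.\ \cite[Section 3]{Kunisada}. What we add is that these two steps, taken in this order, give the entire result.

Section \ref{sec:conv} fixes the setting and proves the first lemma. Section \ref{sec:main} contains the second lemma and the main theorem. In Section \ref{sec:so}, which is not needed for the main theorem, we also shorten its principal application in \cite{FLW}: the description of slowly oscillating functions and operators, together with Pitt's theorem.

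\section{Convolutions in classical and quantum harmonic analysis}\label{sec:conv}

\subsection{Functions and operators}

Throughout, $G$ is a non-compact locally compact abelian group, and $x\to\infty$ means that $x$ eventually leaves every compact set. No countability is assumed; $L^\infty(G)$ is taken modulo locally null sets, so that it is the dual of $L^1(G)$. We write $\alpha_x(f)=f(\cdot-x)$ and $\beta_-(f)=f(-\,\cdot)$. The elements of $L^\infty(G)$ on which the shifts act continuously in norm form the algebra $\BUC(G)$ of bounded uniformly continuous functions.

Whenever operators occur, $G$ is a \emph{phase space} in the sense of \cite{FG}. Thus we are given a strongly continuous, irreducible, square integrable projective unitary representation $(U_x)_{x\in G}$ on a Hilbert space $\cH$, with $U_0=1$ and $U_\xi U_x=\sigma(\xi,x)U_xU_\xi$, where $\xi\mapsto\sigma(\xi,\cdot)$ identifies $G$ with $\widehat G$. There is also a self-adjoint unitary $R$ with $RU_x=U_{-x}R$. The additional assumption in \cite{FLW} that $U$ is integrable will not be needed. For $B\in\LH$ put $\alpha_x(B)=U_xBU_x^\ast$, and let $\CH$ be the $C^\ast$-algebra of those $B$ for which $x\mapsto\alpha_x(B)$ is norm continuous. We write $\TC$ for the trace class and $\KH$ for the compact operators. Haar measure is normalized so that Moyal's identity reads
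\begin{equation}\label{eq:moyal}
\int_G\tr(A\alpha_x(B))\,dx=\tr(A)\tr(B),\qquad A,B\in\TC.
\end{equation}
The convolution of functions is supplemented by
\[
f\ast A=A\ast f=\int_G f(y)\alpha_y(A)\,dy,\qquad A\ast B(x)=\tr(A\alpha_x(RBR)),
\]
where one factor is integrable or trace class, and the integral is understood weakly.

To treat all cases together, we put $\fL^1=L^1(G)$ and $\fL^\infty=L^\infty(G)$ in the classical setting, and
\[
\fL^1=L^1(G)\oplus\TC,\qquad \fL^\infty=L^\infty(G)\oplus\LH
\]
on a phase space. The triple $(E,X,X_u)$ will stand for either of
\[
\big(L^1(G),\,L^\infty(G),\,\BUC(G)\big),\qquad \big(\TC,\,\LH,\,\CH\big).
\]
From \cite{W} and \cite[Section 4]{FG} we take only the basic rules of calculation: $\fL^1$ is a commutative Banach algebra under convolution, $\fL^\infty$ is a Banach module over it, the shifts act strongly continuously on $\fL^1$, and $\alpha_x(a\ast b)=\alpha_x(a)\ast b=a\ast\alpha_x(b)$. In particular, $a\ast b$ is uniformly continuous for $a\in\fL^1$ and $b\in\fL^\infty$.

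For each neighbourhood $O$ of $0$ we fix a probability density $\varphi_O\in C_c(G)$ supported in $O$. Then
\begin{equation}\label{eq:approx}
b-\varphi_O\ast b=\int_G\varphi_O(y)\big(b-\alpha_y(b)\big)\,dy,
\end{equation}
so $\varphi_O\ast b\to b$ in norm as $O$ shrinks, both for $b\in\fL^1$ and for $b\in X_u$. Finally, $X$ is the dual of $E$ under $\langle a,b\rangle:=a\ast b(0)$. This is the usual pairing up to a reflection, so it gives the usual weak$^\ast$ topology, and
\begin{equation}\label{eq:coeff}
\langle a,\alpha_x(b)\rangle=a\ast b(-x),\qquad a\in E,\ b\in X,\ x\in G.
\end{equation}

\subsection{Changing the regular set}

A subset $S$ of $L^1(G)$ or of $\TC$ is \emph{regular} if the Fourier transforms of its elements have no common zero. Here the Fourier transform of $A\in\TC$ is $\xi\mapsto\tr(AU_\xi)$. Clearly $E$ itself is regular.

If $S$ is regular, then $\{s\ast s:s\in S\}$ is a regular subset of $L^1(G)$. This is the convolution theorem. To check it for operators, apply \eqref{eq:moyal} to $\sigma(\xi,x)\,A\ast A(x)=\tr\big(AU_\xi\,\alpha_x(U_\xi^\ast RAR)\big)$. As $RU_\xi^\ast R$ is a unimodular multiple of $U_\xi$, the integral has modulus $|\tr(AU_\xi)|^2$.

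Let $\cD$ be a closed shift-invariant subspace of $\BUC(G)$. Then $L^1(G)\ast\cD\subset\cD$, since these convolutions are Bochner integrals of shifts. Put $\cD^\sharp=\cD$ in the classical setting, and on a phase space put
\[
\cD^\sharp=\cD\oplus\cD_{op},\qquad \cD_{op}=\overline{\operatorname{span}}\,(\TC\ast\cD)\subset\CH .
\]
By associativity, $\cD^\sharp$ is a closed submodule of $\fL^\infty$.

\begin{lem}\label{lem:change}
For every regular set $S$ and every $b\in X$,
\[
S\ast b\subset\cD^\sharp\quad\Longleftrightarrow\quad \fL^1\ast b\subset\cD^\sharp\quad\Longleftrightarrow\quad E\ast b\subset\cD .
\]
If $b\in X_u$, these conditions are also equivalent to $b\in\cD^\sharp$.
\end{lem}

We use three textbook facts \cite[Theorems 1.2.2, 2.6.2, 2.6.6]{Rudin}. The characters of $L^1(G)$ are the evaluations of the Fourier transform. For each compact subset of $\widehat G$ there is $u\in L^1(G)$ with $\widehat u=1$ on it. The $h\in L^1(G)$ with compactly supported $\widehat h$ are dense.

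\begin{proof}
Suppose that the closed ideal $J=\{a\in\fL^1:a\ast b\in\cD^\sharp\}$ contains $S$. Then $J_0=J\cap L^1(G)$ contains $s\ast s$ for all $s\in S$, so $L^1(G)/J_0$ has no characters, and all its elements have spectral radius zero. If $\widehat h$ has compact support and $\widehat u=1$ on this support, then $h=u^{\ast n}\ast h$ and
\[
\|h+J_0\|\le\|(u+J_0)^n\|\,\|h\|_1\longrightarrow0 .
\]
Hence $J_0=L^1(G)$. Since $\varphi_O\ast a\to a$ for $a\in\fL^1$, we get $J=\fL^1$. This proves the first equivalence, and the second is its special case $S=E$. The last assertion holds because $\cD^\sharp$ is a closed submodule and $\varphi_O\ast b\to b$ for $b\in X_u$.
\end{proof}

\begin{rem}\label{rem:corr}
The space $\cD_{op}$ is the one \emph{corresponding} to $\cD$ in the sense of \cite{W,FLW}. Indeed, let $\cD_1\subset\CH$ be a closed subspace with $\TC\ast\cD\subset\cD_1$ and $\TC\ast\cD_1\subset\cD$. Then $\cD_{op}\subset\cD_1$ by definition, and $\cD_1\subset\cD_{op}$ by the lemma. For example, $\BUC(G)_{op}=\CH$. Also $C_0(G)_{op}=\KH$, because $\TC\ast C_c(G)$ is a dense subset of $\TC$ and $C_c(G)$ is dense in $C_0(G)$.
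\end{rem}

\section{Wiener's Tauberian theorem and limits of shifts}\label{sec:main}

\subsection{Limit functions and limit operators}

We recall the objects introduced in \cite{FLW}. Let $\cA$ be a unital shift-invariant $C^\ast$-algebra with $C_0(G)\subset\cA\subset\BUC(G)$, and let $\cI$ be a closed shift-invariant ideal of $\cA$. The maximal ideal space $M$ of $\beta_-(\cA)$ is compact and contains $G$ as a dense open subspace. For a unique closed set $Z\subset M$,
\begin{equation}\label{eq:gelfand}
\beta_-(\cA)=C(M),\qquad \beta_-(\cI)=\{h\in C(M):h|_Z=0\}.
\end{equation}
A net in $G$ that converges in $M$ has its limit in $M\setminus G$ exactly when it tends to infinity. For $\cA=\BUC(G)$ we write $\sigma G$ for $M$ and $\partial G$ for $M\setminus G$.

Let $\tau$ be a vector topology on $X$ such that bounded $\tau$-convergent nets converge weak$^\ast$ to the same limit. This includes all topologies admitted in \cite{FLW}, namely the vector topologies finer than the weak$^\ast$ topology $\tau_{w^\ast}$.

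We let $\cA_3(\tau)$ be the space of all $b\in X$ such that $\alpha_{x_\gamma}(b)$ converges in $\tau$ whenever a net $(x_\gamma)$ in $G$ converges to a point $x\in M\setminus G$. Interlacing two nets shows that the limit depends only on $x$. It is denoted by $\alpha_x(b)$ and is called a \emph{limit function} or \emph{limit operator} of $b$. Further linear subspaces of $X$ are given by
\begin{align*}
\cA_2(\tau)&=\{b\in\cA_3(\tau):\ \alpha_x(b)\in X_u\text{ for all }x\in M\setminus G\},\\
\cA_1(\tau)&=\Big\{b\in\cA_2(\tau):\ \lim_{y\to0}\,\sup_{x\in M\setminus G}\|\alpha_y(\alpha_x(b))-\alpha_x(b)\|=0\Big\},\\
\cA_0(\tau)&=\cA^\sharp\cap X .
\end{align*}
For $\cA=\BUC(G)$ these spaces are written $\BUC_j(\tau)$. By Remark \ref{rem:corr}, $\BUC_0(\tau)=X_u$.

\begin{lem}\label{lem:coeff}
For $b\in X$ we have $E\ast b\subset\cA$ if and only if $b\in\cA_3(\tau_{w^\ast})$. In this case, $E\ast b\subset\cI$ if and only if $\alpha_x(b)=0$ for all $x\in Z$.
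\end{lem}

\begin{proof}
For $a\in E$ and $x\in G$ put $h_a(x)=\langle a,\alpha_x(b)\rangle$. By \eqref{eq:coeff} and \eqref{eq:gelfand}, $E\ast b\subset\cA$ means that every $h_a$ extends continuously to $M$.

Suppose that this holds. For $x\in M$, the map $a\mapsto h_a(x)$ is a linear functional of norm at most $\|b\|$, hence an element of $X$. By continuity of the $h_a$, it is the weak$^\ast$ limit of $\alpha_{x_\gamma}(b)$ whenever $x_\gamma\to x$. So $b\in\cA_3(\tau_{w^\ast})$, and $h_a(x)=\langle a,\alpha_x(b)\rangle$ on all of $M$. Together with \eqref{eq:gelfand}, this formula also proves the assertion about $\cI$.

Conversely, let $b\in\cA_3(\tau_{w^\ast})$. Then the bounded continuous function $h_a$ has a limit at every point of $M$. The closure of its graph in $M\times\mathbb C$ is therefore compact and projects bijectively, hence homeomorphically, onto $M$. It is thus the graph of a continuous extension of $h_a$.
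\end{proof}

In particular, $\cA_j(\tau)\subset\cA_3(\tau_{w^\ast})$ for all $j$: for $j\ge1$ by the assumption on $\tau$, and for $j=0$ by the lemma, as $\cA^\sharp$ is a module. So $\alpha_x(b)$ is defined for all $b\in\cA_j(\tau)$ and $x\in M$, and we may set
\[
\cI_j(\tau)=\{b\in\cA_j(\tau):\ \alpha_x(b)=0\text{ for all }x\in Z\}.
\]

\subsection{The main result}

\begin{thm}[Fulsche, Luef and Werner]\label{thm:main}
Let $X$ be $L^\infty(G)$ or $\LH$, let $S$ be a regular set of functions or of operators, and let $j\in\{0,1,2,3\}$.
\begin{enumerate}[(1)]
\item If $b\in\BUC_j(\tau)$, then $b\in\cA_j(\tau)$ if and only if $S\ast b\subset\cA^\sharp$.
\item For $b,c\in\cA_j(\tau)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $b-c\in\cI_j(\tau)$;
\item $\alpha_x(b)=\alpha_x(c)$ for all $x\in Z$;
\item $S\ast(b-c)\subset\cI^\sharp$;
\item $\fL^1\ast(b-c)\subset\cI^\sharp$.
\end{enumerate}
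\end{enumerate}
\end{thm}

\begin{proof}
(1) The case $j=0$ is the last assertion of Lemma \ref{lem:change}. Let $j\ge1$. The two lemmas give
\[
S\ast b\subset\cA^\sharp\quad\Longleftrightarrow\quad E\ast b\subset\cA\quad\Longleftrightarrow\quad b\in\cA_3(\tau_{w^\ast}).
\]
It remains to see that every $b\in\BUC_j(\tau)\cap\cA_3(\tau_{w^\ast})$ lies in $\cA_j(\tau)$. Let $(x_\gamma)$ be a net in $G$ converging to $x\in M\setminus G$. By compactness of $\sigma G$, every subnet has a further subnet converging to a point of $\partial G$. Along the latter, $\alpha_{x_\gamma}(b)$ converges in $\tau$, necessarily to its weak$^\ast$ limit $\alpha_x(b)$. Hence the whole net converges to $\alpha_x(b)$ in $\tau$. We have also seen that each $\alpha_x(b)$ is one of the limits of $b$ at $\partial G$, so the additional conditions for $j=1,2$ are inherited.

(2) We have $b-c\in\cA_j(\tau)$, so (i) and (ii) are equivalent by definition. By Lemma \ref{lem:coeff}, (ii) means $E\ast(b-c)\subset\cI$. By Lemma \ref{lem:change}, this is equivalent to (iii) and to (iv).
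\end{proof}

\begin{rem}
The theorems of \cite{FLW} are recovered as follows.
\begin{center}
\begin{tabular}{llll}
$X$ & $S$ contained in & Part (1) & Part (2)\\ \hline
$L^\infty(G)$ & $L^1(G)$ & Theorem 2.15 & Theorem 2.17\\
$\LH$ & $L^1(G)$ & Theorem 3.13 & Theorem 3.14\\
$L^\infty(G)$ & $\TC$ & Theorem 3.15 & Theorem 3.18\\
$\LH$ & $\TC$ & Theorem 3.16 & Theorem 3.19
\end{tabular}
\end{center}
There $Z$ is called $I$, and for $X=\LH$ our spaces are written $\cA_{j,op}(\tau')$ and $\cI_{j,op}(\tau')$. When the convolution in (iii) is an operator, it is required there to lie in $\cI_{0,op}$. This is the same condition as ours: part (2) with $j=0$ and Lemma \ref{lem:change} show that $\cI_0(\tau)=\cI^\sharp\cap X$.
\end{rem}

\section{Slow oscillation and Pitt's theorem}\label{sec:so}

\subsection{Slowly oscillating functions and operators}

Let $\cP$ be the family of seminorms
\[
p_K(f)=\|f\chi_K\|_\infty\quad(K\subset G\text{ compact})\qquad\text{or}\qquad p_\psi(B)=\max\{\|B\psi\|,\|B^\ast\psi\|\}\quad(\|\psi\|=1)
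\]
on $X=L^\infty(G)$ or $X=\LH$, respectively. It generates the topology $\tau_s$ of uniform convergence on compact sets, or the strong$^\ast$ operator topology. On bounded sets, $\tau_s$ is finer than $\tau_{w^\ast}$ and makes the product and the adjoint continuous. We have $\sup_{p\in\cP}p(b)=\|b\|$. Each $p\in\cP$ is a supremum of moduli of weak$^\ast$ continuous functionals, so a bound on $p$ is preserved by weak$^\ast$ limits and averages.

Let $B_0$ be the space of all $b\in X$ with $\alpha_x(b)\to0$ in $\tau_s$ as $x\to\infty$. We call $b\in X$ \emph{slowly oscillating} if for every $\varepsilon>0$ there is a neighbourhood $O$ of $0$ such that
\begin{equation}\label{eq:so}
\limsup_{x\to\infty}\ \sup_{y\in O}\ p\big(\alpha_x(b-\alpha_y(b))\big)\le\varepsilon\qquad\text{for all }p\in\cP .
\end{equation}
For functions these are the spaces $B_0(G)$ and $\operatorname{SO}(G)$ of \cite{FLW}, because every set $F\subset L^\infty(G)$ satisfies
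\[
\sup_K\,\limsup_{x\to\infty}\,\sup_{f\in F}\|f\chi_{K-x}\|_\infty=\inf_K\,\sup_{f\in F}\|f\chi_{G\setminus K}\|_\infty .
\]
Indeed, $K-x$ eventually misses any given compact set, and it is a neighbourhood of $-x$ when $K$ is a neighbourhood of $0$. For operators, \eqref{eq:so} is the condition in \cite[Proposition 3.22]{FLW}, while the class $\operatorname{SO}(\cH)$ is defined there as $\BUC_1(\tau_s)$.

By Lemma \ref{lem:coeff}, every $b\in X$ has weak$^\ast$ limits on $\partial G$. We collect them in the linear map
\[
\pi:X\to\ell^\infty(\partial G,X),\qquad\pi(b)=(\alpha_x(b))_{x\in\partial G}.
\]
Compactness of $\sigma G$ shows that
\begin{equation}\label{eq:b0}
B_0=\BUC_j(\tau_s)\cap\ker\pi,\qquad j=1,2,3 .
\end{equation}

For integrable representations, the next lemma is derived in \cite[Proposition 3.5]{FLW} from the correspondence theorem, and \cite{FH} takes the same route on coorbit spaces. We use instead the usual smoothing argument behind the Riesz--Kolmogorov criterion; compare \cite{DFG,GI}.

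\begin{lem}\label{lem:strong}
We have $X_u\subset\BUC_3(\tau_s)$, and $\pi(X_u)$ is norm closed.
\end{lem}

\begin{proof}
The weak$^\ast$ limits exist, so for the inclusion we only need relative compactness. The orbit of $f\in\BUC(G)$ is relatively $\tau_s$-compact by the Arzel\`a--Ascoli theorem. For operators it suffices, as $\CH$ is closed under adjoints, to show that $V=\{\alpha_x(B)\psi:x\in G\}$ is totally bounded for $B\in\CH$ and $\psi\in\cH$. From $U_y\alpha_x(B)\psi=\alpha_{x+y}(B)U_y\psi$ we get
\[
\sup_{v\in V}\|U_yv-v\|\le\|B\|\,\|U_y\psi-\psi\|+\|\alpha_y(B)-B\|\longrightarrow0\qquad(y\to0).
\]
Thus $T_O=\int\varphi_O(y)U_y\,dy$ tends to the identity uniformly on the bounded set $V$, and it suffices that each $T_O$ is compact. If $(e_i)$ is an orthonormal basis of $\cH$, the functions $y\mapsto\langle U_ye_i,e_k\rangle$ are orthonormal in $L^2(G)$ by \eqref{eq:moyal}. Bessel's inequality gives $\sum_{i,k}|\langle T_Oe_i,e_k\rangle|^2\le\|\varphi_O\|_2^2$, so $T_O$ is Hilbert--Schmidt.

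Since the limits exist in $\tau_s$, the restriction of $\pi$ to $X_u$ is a $\ast$-homomorphism of $C^\ast$-algebras. It therefore has closed range.
\end{proof}

In \cite{FLW}, this last fact about $C^\ast$-algebras is one step towards a lifting theorem for compatible families of limit operators, from which the decomposition in (iii) below is deduced. We need no lifting theorem, because $\varphi_O\ast b$ is already an approximate lift of $\pi(b)$.

\begin{thm}[Fulsche, Luef and Werner]\label{thm:so}
For $b\in X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $b$ is slowly oscillating;
\item $b\in\BUC_1(\tau_s)$;
\item $b\in X_u+B_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii). Take $\varepsilon$ and $O$ as in \eqref{eq:so}, put $r=b-\varphi_O\ast b$, and let $x_\gamma\to x\in\partial G$ and $p\in\cP$. By \eqref{eq:approx} we have $\limsup_\gamma p(\alpha_{x_\gamma}(r))\le\varepsilon$, hence also $p(\alpha_x(r))\le\varepsilon$. Lemma \ref{lem:strong} applies to $\varphi_O\ast b$, so
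\[
\limsup_\gamma\,p\big(\alpha_{x_\gamma}(b)-\alpha_x(b)\big)\le2\varepsilon .
\]
Thus $b\in\BUC_3(\tau_s)$. Taking weak$^\ast$ limits in \eqref{eq:so} and then the supremum over $p$ gives $\|\alpha_x(b)-\alpha_y(\alpha_x(b))\|\le\varepsilon$ for all $y\in O$ and $x\in\partial G$.

(ii) $\Rightarrow$ (iii). Convolution with $\varphi_O$ is weak$^\ast$ continuous and commutes with shifts, so $\alpha_x(\varphi_O\ast b)=\varphi_O\ast\alpha_x(b)$ for $x\in\partial G$. By (ii) and \eqref{eq:approx}, $\pi(\varphi_O\ast b)\to\pi(b)$ in norm. As $\pi(X_u)$ is closed, $\pi(b)=\pi(u)$ for some $u\in X_u$. Then $b-u\in B_0$ by Lemma \ref{lem:strong} and \eqref{eq:b0}.

(iii) $\Rightarrow$ (i). An element of $X_u$ satisfies \eqref{eq:so} for all small $O$. For an element of $B_0$, the left-hand side of \eqref{eq:so} vanishes whenever $O$ is compact.
\end{proof}

\begin{cor}[Pitt's theorem for functions and operators]\label{cor:pitt}
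Let $b\in X$ be slowly oscillating and let $S$ be regular. Then $b\in B_0$ if and only if, for every $s\in S$, the convolution $s\ast b$ lies in $C_0(G)$ or in $\KH$, according to whether it is a function or an operator.
\end{cor}

\begin{proof}
By Theorem \ref{thm:so} we can apply Theorem \ref{thm:main}(2) with $\cA=\BUC(G)$, $\cI=C_0(G)$, $\tau=\tau_s$, $j=1$ and $c=0$. Here $Z=\partial G$, so $\cI_1(\tau_s)=B_0$ by \eqref{eq:b0}, and $\cI_{op}=\KH$ by Remark \ref{rem:corr}.
\end{proof}

\subsection{An example on every phase space}

For the phase spaces $\mathbb Z\times\mathbb T$ and $\mathbb R^2$, it is shown in \cite{FLW} that slow oscillation is strictly weaker than uniform continuity. Those examples are modelled on a block matrix from \cite[Problem 177]{Halmos}. In a suitable orthonormal system, the same kind of matrix works in general.

\begin{prop}
On every non-compact phase space, $B_0$ contains an orthogonal projection $P$ of infinite rank. It is slowly oscillating and does not belong to $\CH$.
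\end{prop}

\begin{proof}
Fix a unit vector $\psi$. For $\eta\in\cH$, the function $w_\eta(x)=|\langle\eta,U_x\psi\rangle|$ is uniformly continuous and square integrable, so it lies in $C_0(G)$. The $w_\eta^2$ add up to $1$ as $\eta$ runs through an orthonormal basis, so $\dim\cH=\infty$.

Let $(\eta_k)_{k\ge1}$ be orthonormal. Then $w_{\eta_k}\to0$ uniformly on each compact $K$, since $\{U_x\psi:x\in K\}$ is compact. Choosing a subsequence recursively, we may assume that $w_{\eta_k}<2^{-k}$ on the compact set $\bigcup_{l<k}\{w_{\eta_l}\ge2^{-l}\}$. At each point, $w_{\eta_k}\ge2^{-k}$ then holds for at most one $k$, so $\sum_kw_{\eta_k}\le2$.

Choose disjoint sets $F_n$ of $4^n$ indices each, and put $e_n=2^{-n}\sum_{k\in F_n}\eta_k$. These vectors are orthonormal, and $w_{e_n}\le2^{1-n}$. Let $P$ be the projection onto their closed span. The series
\[
\|PU_x\psi\|^2=\sum_nw_{e_n}(x)^2
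\]
converges uniformly, so its sum lies in $C_0(G)$. Hence $\|\alpha_x(P)v\|=\|PU_{-x}v\|\to0$ as $x\to\infty$ for every $v=U_y\psi$. By irreducibility these vectors span a dense subspace. As $P=P^\ast$, we get $P\in B_0$, and $P$ is slowly oscillating by Theorem \ref{thm:so}. If $P$ were in $\CH$, then Corollary \ref{cor:pitt} and Lemma \ref{lem:change} would make it compact.
\end{proof}

\end{document}
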